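\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Roman{assumption}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\X{\mathbb X}
\def\F{\mathbb F}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\emp{\mathbf 0}
\def\Gb{\overline G}
\def\Pd{\mathfrak P_d}
\def\ru{\mathfrak u}
\def\Av{\operatorname{Av}}
\newcommand{\tv}[1]{\|#1\|_{TV}}

\title{Global stability and asymptotic independence for a randomized load balancing network in heavy traffic}
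\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equilibrium of a network of $N$ first-come first-serve queues in which each job joins the shortest of $d$ randomly sampled queues. Bramson, Lu and Prabhakar conjectured that the queues become independent as $N\to\infty$, with a common law given by the unique invariant state of the hydrodynamic limit. They proved this for decreasing hazard rates and in light traffic. We prove it in heavy traffic, for every $d\ge2$ and every service distribution that has a density and a finite mean. Specifically, at all loads sufficiently close to one, the hydrodynamic equations have a unique invariant state. This state attracts every solution in total variation and is the limit of the $N$-server equilibria, for general renewal arrivals. We also give an explicit condition on the renewal density of the service distribution under which the same conclusions hold at every subcritical load. The condition covers all decreasing hazard rates and, for small $d$, some Erlang and gamma distributions with increasing hazard rate. The proofs do not require the dynamics to be monotone.
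\end{abstract}

\section{Introduction}

\subsection{Background and Discussion of Results}

A dispatcher that inspects a few random servers before placing a job can keep queues short with very little communication. The standard model of this effect is the SQ($d$), or supermarket, network. It consists of $N$ first-come first-serve queues. Jobs arrive at rate $\lambda N$, have independent service times with a distribution $G$ of mean one, and join the shortest of $d\ge2$ sampled queues. For Poisson arrivals, exponential $G$ and $\lambda<1$, the equilibrium fraction of queues with at least $\ell$ jobs converges to $\lambda^{(d^\ell-1)/(d-1)}$ as $N\to\infty$ \cite{VDK,Mit}. The gain over purely random routing is largest when $\lambda$ is close to one.

For general $G$, Bramson, Lu and Prabhakar \cite{BLP10,BLP13} based their analysis on an ansatz. It asserts that in equilibrium any fixed number of queues become independent, and that the law of each converges to the unique self-consistent equilibrium of a single queue. In \cite{BLP12} they established the ansatz for Poisson arrivals in two cases: when $G$ has a decreasing hazard rate, and when $G$ has two moments and $\lambda$ is sufficiently small. Van Houdt \cite{VH} gave an elementary monotonicity proof of global attraction for a class of Coxian distributions, all of which have decreasing hazard rate.

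Aghajani and Ramanan \cite{AR} obtained the hydrodynamic limit on finite time intervals for renewal arrivals and a broad class of service distributions with a density. They posed the problem of proving, for that class, that the stationary distributions converge to the invariant state of the limit. Agarwal and Ramanan \cite{AgR} constructed invariant states, proved uniqueness for $d=2$, and identified long-time convergence of the hydrodynamic equations as the missing step. We know of no earlier proof of that step at high loads for any $G$ whose hazard rate is not decreasing. (The heavy traffic limit of Atar and Wolansky \cite{AW} concerns a different regime, in which a vanishing fraction of the jobs is balanced.)

In this article we solve the problem in heavy traffic for the entire class considered in \cite{AR}. Our main result, Theorem \ref{thm_main}, states that for every $d\ge2$ and every $G$ with a density and a finite mean, the hydrodynamic equations are globally stable at all loads sufficiently close to one. Nothing is assumed about the hazard rate, about higher moments, or about the initial condition. Theorem \ref{thm_renewal} gives an explicit condition for global stability at an arbitrary load. It contains the decreasing hazard rate case, and for $d=2$ it also covers the Erlang distributions with two and three phases at every $\lambda<1$. Theorem \ref{thm_stat} then deduces convergence of the stationary distributions and asymptotic independence. We make no claim about intermediate loads when the explicit condition fails. The heavy traffic threshold depends on $G$ and $d$, and we do not compute it.

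For exponential service, the sum over $\ell$ of the differences between the queue length tails of two solutions does not increase in time; see \cite{LM} for the corresponding coupling of finite networks. For general $G$ this property is lost at one place. An extra job sent to an \emph{empty} queue shifts all later service epochs of that queue, so its effect has both signs. Our proof has three ingredients.

First, we reduce global stability to a bound on the value of this one extra job (Proposition \ref{prop_criterion}), and we control shifts of the service epochs by an exact renewal identity (Lemma \ref{lem_resid}).

Second, when short queues are rare, a nearly empty queue behaves like an overloaded M/G/1 queue with arrival rate $d$. We prove a Liouville-type theorem for that queue: the two signs eventually cancel, and at most $1-1/d$ of the extra job remains (Proposition \ref{prop_liouville}).

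Third, we show that in heavy traffic short queues are rare at \emph{all} large times (Proposition \ref{prop_high}). Conservation of work gives this only on average. We find one time at which the solution moves slowly, and then use the contraction to show that it can never speed up enough to approach the empty state.

Several auxiliary tools are borrowed. The single queue in an environment is the cavity process of \cite{BLP10}. The renewal coupling in Lemma \ref{lem_coupling} is of a classical type \cite{Lin}. The elimination of discrepancies of opposite sign in Lemma \ref{lem_slow} adapts an idea of Liggett \cite{Lig} for exclusion processes. The branching argument in Proposition \ref{prop_finite} follows \cite{GM,Gra,BLP12}.

Section \ref{sec_main} describes the model and states the results. Section \ref{sec_prelim} collects estimates for a single queue. Section \ref{sec_contr} develops the contraction argument and proves Theorem \ref{thm_renewal}. Section \ref{sec_heavy} completes the proof of Theorem \ref{thm_main}, and Section \ref{sec_conv} treats the $N$-server network. The appendices contain the coupling construction and the examples.

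\subsection{Common Notation}

For a signed measure $\xi$, we write $\langle f,\xi\rangle=\int f\,d\xi$, and $\tv\xi$ for the total mass of $|\xi|$. The unit mass at $x$ is $\delta_x$, and $*$ denotes convolution. We set $\Gb=1-G$ and let $v$ be a random variable with law $G$. The renewal measure is $U=\sum_{n\ge0}G^{*n}$, and $U_1=U([0,1])$. Constants $C,C_0,C_1$ depend only on $G$ and $d$, and $C_T$ may also depend on $T$. As in \cite{AR},
\[
\Pd(x,y)=\sum_{i=0}^{d-1}x^iy^{d-1-i},\qquad\text{so that}\qquad (x-y)\Pd(x,y)=x^d-y^d .
\]
On $[0,1]^2$ the two partial derivatives of $\Pd$ are nonnegative, and their sum is at most $d^2$.

\section{Main Results}\label{sec_main}

\subsection{Basic Assumptions}

Fix $d\ge2$. Each job samples $d$ queues uniformly with replacement, and ties are broken uniformly. The first assumption is in force throughout the paper. The second is needed only for the $N$-server network.

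\begin{assumption}\label{asm_G}
The service distribution $G$ has a density $g$ and mean one.
\end{assumption}

\begin{assumption}\label{asm_E}
The number of arrivals in $(0,t]$ is $E^{(N)}(t)=\widetilde E(Nt)$, where $\widetilde E$ is a delayed renewal process whose interarrival distribution has a density and mean $1/\lambda$.
\end{assumption}

\subsection{State Representation}

A busy queue is described by $x=(\ell,a,r)$, where $\ell$ is its length and $a,r$ are the age and residual service time of the job in service. Service times are drawn at entry into service. An empty queue is described by an isolated point $\emp$. Thus the state space of one queue is
\[
\X=\{\emp\}\cup\big(\N\times[0,\infty)\times(0,\infty)\big).
\]
We write $q(x)=\ell$ and $r(x)=r$, with $q(\emp)=r(\emp)=0$, and $\X_n=\{q+r\le n\}$. A family of probability measures $\xi$ on $\X$ is \emph{stochastically bounded} if $\xi(\X_n)\to1$ uniformly as $n\to\infty$. The age does not affect the evolution of $(q,r)$, and we omit it from the arguments of functions that do not depend on it.

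Let $X^{(N),i}(t)$ be the state of queue $i$, and let $\mu^{(N)}(t)=N^{-1}\sum_i\delta_{X^{(N),i}(t)}$. Together with the time since the last arrival, the $N$ states form a Markov process. An \emph{equilibrium} is a stationary distribution of this process that is invariant under permutations of the queues. For $\lambda<1$ it is known to exist and be unique for Poisson arrivals, and more generally for unbounded interarrival times with a density \cite{FC,Bra}.

\subsection{Hydrodynamic Equations}

We use the probabilistic form of the hydrodynamic equations. An \emph{environment} is a sequence $\alpha=(\alpha_\ell)_{\ell\ge0}$ of measurable functions of time with $d\ge\alpha_0\ge\alpha_1\ge\dots\ge0$. Let $\Pi$ be a Poisson process of rate $d$ whose points carry independent marks, uniform on $[0,d]$. The \emph{$\alpha$-queue} is the first-come first-serve queue $X$ with service distribution $G$ in which a point of $\Pi$ at time $t$ is an arrival if its mark is below $\alpha_{Q(t-)}(t)$. Here $Q=q(X)$, and we also write $R=r(X)$. Paths are right continuous, and the transition kernels are denoted by $P^\alpha_{s,t}$.

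For a probability measure $\xi$ on $\X$, set
\[
\alpha_\ell[\xi]=\lambda\,\Pd\big(\xi(q\ge\ell),\xi(q\ge\ell+1)\big).
\]
This is the arrival rate at a queue of length $\ell$ when the population has law $\xi$. By telescoping, $\langle\alpha_q[\xi],\xi\rangle=\lambda$.

\begin{definition}[Hydrodynamic Equations]
A family $\{\mu(t);t\ge0\}$ of probability measures on $\X$ is a \emph{solution} at load $\lambda$ if
\begin{equation}\label{hydro}
\mu(t)=\mu(0)P^\alpha_{0,t},\qquad \alpha_\ell(t)=\alpha_\ell[\mu(t)].
\end{equation}
A constant solution is an \emph{invariant state}. The equations are \emph{globally stable} at $\lambda$ if they have a unique invariant state $\pi$ and $\tv{\mu(t)-\pi}\to0$ for every solution.
\end{definition}

The map $\xi\mapsto\alpha[\xi]$ is Lipschitz from total variation to the supremum norm. Hence \eqref{duhamel} below and Picard iteration give a unique solution for each $\mu(0)$. Given a solution, $X$ denotes the associated $\alpha$-queue and $S_\ell(t)=\P\{Q(t)\ge\ell\}$.

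\begin{remark}
Suppose that under $\mu(0)$ the residual time, given $(\ell,a)$, has tail $\Gb(a+\cdot)/\Gb(a)$. Then the measures $\nu_\ell(t)=\mu(t)(q\ge\ell,\,a\in\cdot)$ solve the measure-valued equations of \cite{AR}. Indeed, a job in service at a queue of length at least $\ell$ has been in that position since time zero, since its entry into service, or since an arrival. These cases give the three terms of the equation for $\nu_\ell$ there. Our invariant states are the equilibrium environments of \cite{BLP13}.
\end{remark}

We now state our main result. Its proof is completed in Section \ref{sec_end}.

\begin{theorem}\label{thm_main}
Suppose Assumption \ref{asm_G} holds. There exists $\lambda_*=\lambda_*(G,d)<1$ such that the hydrodynamic equations are globally stable at every $\lambda\in(\lambda_*,1)$. They are also globally stable at every sufficiently small $\lambda>0$.
\end{theorem}

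The second result, proved in Section \ref{sec_renewal}, involves the renewal density $\ru=\sum_{n\ge1}g^{*n}$.

\begin{theorem}\label{thm_renewal}
Suppose Assumption \ref{asm_G} holds and $\ru$ has a version of locally bounded variation on $(0,\infty)$. Let $\ru^\uparrow$ be the positive part of the measure $d\ru$. The hydrodynamic equations are globally stable at every $\lambda\in(0,1)$ such that
\begin{equation}\label{cond}
\int_{(0,\infty)}\big(1-e^{-\lambda d x}\big)\,\ru^\uparrow(dx)<\frac12 .
\end{equation}
\end{theorem}

The following cases are verified in Appendix \ref{apx_ex}.

\begin{corollary}\label{cor_ex}
The hydrodynamic equations are globally stable at every $\lambda\in(0,1)$ in each of the following cases:
\begin{enumerate}
\item $d$ is arbitrary and the total increase of $\ru$ is at most $1/2$, which holds in particular if $G$ has a decreasing hazard rate;
\item $d\le4$ and $G$ is a gamma distribution with shape parameter at most $2$;
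\item $d=2$ and $G$ is the Erlang distribution with three phases.
\end{enumerate}
\end{corollary}

\subsection{Convergence Result}

\begin{theorem}\label{thm_stat}
Suppose Assumptions \ref{asm_G} and \ref{asm_E} hold, and the hydrodynamic equations are globally stable at $\lambda<1$, with invariant state $\pi$. Let each $N$-server network be in an equilibrium. Then $\mu^{(N)}(0)\to\pi$ weakly, in probability. For every $k$, the law of $(X^{(N),1}(0),\dots,X^{(N),k}(0))$ converges weakly to $\pi^{\otimes k}$. For Poisson arrivals, the latter convergence holds in total variation.
\end{theorem}

The proof is in Section \ref{sec_conv}, and it applies equally to sampling without replacement. Thus the ansatz, as formulated in \cite[Section 2]{BLP13}, holds at all loads covered by Theorems \ref{thm_main} and \ref{thm_renewal}. At those loads, and for $G$ with a density, the tail asymptotics that \cite{BLP13} derives from the ansatz become unconditional.

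\section{Estimates for a Single Queue}\label{sec_prelim}

Section \ref{sec_elem} lists elementary facts. Section \ref{sec_memory} shows that a queue forgets its initial state if its arrival rate is small at high levels, and that every subcritical solution has this property.

\subsection{Elementary Estimates}\label{sec_elem}

Let $x^+$ be the state $x$ with one job added. Thus $(\ell,a,r)^+=(\ell+1,a,r)$, while $\emp^+=(1,0,v)$ is random. Define $\nabla f(x)=\E f(x^+)-f(x)$. Two environments give generators that differ by a bounded jump term, so Duhamel's formula yields, for bounded $f$,
\begin{equation}\label{duhamel}
\langle f,\xi P^\alpha_{s,t}-\xi P^{\alpha'}_{s,t}\rangle=\int_s^t\big\langle(\alpha_q(u)-\alpha'_q(u))\nabla P^{\alpha'}_{u,t}f,\ \xi P^\alpha_{s,u}\big\rangle\,du .
\end{equation}

\begin{lemma}\label{lem_elem}
There are functions $\varepsilon_1,\varepsilon_2,\omega$, depending only on $G$, with $\varepsilon_1(\infty)=\varepsilon_2(0+)=0$ and $\omega(n)=o(n)$, such that the following hold for every environment and initial law.
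\begin{enumerate}
\item The probability that $R(t)>x$ and the current service began after time $0$ is at most $\varepsilon_1(x)$. Hence $\P\{R(t)>x\}\le\P\{R(0)>t+x\}+\varepsilon_1(x)$.
\item For $h\le1\le t$, the probability of a departure in $(t-h,t]$ is at most $\P\{R(0)>t-h\}+\varepsilon_2(h)$.
\item The number of arrivals and departures in $(t,t+T]$ has second moment at most $C(1+T)^2$. For fixed $T$, the variables $|R(t+T)-R(t)|$ are uniformly integrable over all $t$, environments and initial laws.
\item If $X(t)\in\X_n$, then with conditional probability at least $p_n=\frac12e^{-d(2n+1)}$, the process $\Pi$ has no point in $(t,t+2n+1]$ and the queue is empty by time $t+2n$.
\item For a solution at load $\lambda$ and $n\in\N$,
\[
\int_t^{t+n}(1-S_1(u))\,du\le(1-\lambda)n+\E[Q(t+n)-Q(t)]+\omega(n).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The number of service entries in an interval of length $T$ is stochastically dominated by the number of points in $[0,T]$ of a renewal process with a point at $0$. Each service time is independent of the past at its entry time. Summing over unit intervals gives (a) and (b), with
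\[
\varepsilon_1(x)=U_1\sum_{k\ge0}\Gb(x+k),\qquad \varepsilon_2(h)=U_1\sum_{k\ge0}\ \sup_{x\in[k,k+1]}\big(G(x)-G(x-h)\big).
\]
The domination also gives the first part of (c). For the second part, $|R(t+T)-R(t)|$ is at most $T$ plus the residual time of a job that entered service after $t$, if there is one. That residual time exceeds $x$ with probability at most $U([0,T])\Gb(x)$.

The conditional mean of the workload given $X$ is $Q+R-1_{\{Q\ge1\}}$. Markov's inequality therefore gives (d). For (e), the mean increase of the workload over $(t,t+n]$ is $\lambda n-\int_t^{t+n}S_1$. It is also at most
\[
\E[Q(t+n)-Q(t)]+1+U_1\sum_{k=0}^{n-1}\E(v-k)^+ ,
\]
because $R$ can increase only through a service entry. All increments here are integrable, so no moment of $\mu(0)$ is needed. The last two terms define $\omega(n)$.
\end{proof}

The next lemma is proved in Appendix \ref{apx_coupling}.

\begin{lemma}\label{lem_coupling}
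For every $h\ge0$ one can construct two sequences $(v_i)$ and $(v'_i)$, each i.i.d.\ with law $G$, and random integers $J,J'\ge0$, such that
\[
\sigma:=v'_1+\dots+v'_{J'}=v_1+\dots+v_J-h,\qquad v_{J+i}=v'_{J'+i}\quad(i\ge1).
\]
The common continuation is i.i.d.\ with law $G$ and independent of $(J,J',\sigma)$. Moreover,
\[
\E[J+J']\le C_0(1+h),\qquad \E\sigma=\E J',\qquad \E[J-J']=h .
\]
\end{lemma}

Two renewal processes started at $r$ and $r'$ can thus be coupled so that at most $J+J'$ points are unmatched. Consequently,
\begin{equation}\label{Ushift}
\tv{(\delta_r-\delta_{r'})*U}\le C_0(1+|r-r'|).
\end{equation}

\subsection{Loss of Memory}\label{sec_memory}

\begin{lemma}\label{lem_forget}
Let $\mathcal M$ be a stochastically bounded family of initial laws.
\begin{enumerate}
\item As $n\to\infty$, $\P\{Q(t)>K+n\}\to0$ uniformly over $\mathcal M$, $K\ge1$, $t\ge0$, and environments with $\alpha_K\le1/2$ on $[0,t]$.
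\item Fix $K\ge1$. As $t\to\infty$, $\tv{(\xi-\xi')P^\alpha_{s,s+t}}\to0$ uniformly over $\xi,\xi'\in\mathcal M$, $s\ge0$, and environments with $\alpha_K\le1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a departure \emph{low} if it leaves at most $K$ jobs. Starting from a busy state, compare $X$ with the M/G/1 queue $\widehat Q$ that has the same service epochs, accepts the marks below $1/2$, and starts with $1+(Q-K)^+$ jobs. Before the first low departure we have $(Q-K)^+\le\widehat Q-1$. That departure therefore occurs no later than the time at which $\widehat Q$ empties. In particular, the time of the first low departure, and the maximal queue length before it, are tight uniformly over $\mathcal M$.

Call a service entry low if it occurs with $Q\le K$. The time from a low entry to the next low departure is dominated by an ordinary busy period $\mathcal B$ of $\widehat Q$, which has finite mean. After a low departure, the next entry is low. Consider the event that the queue is busy at $t$ and its most recent low entry occurred before $t-n'$. Its probability is at most $U_1\sum_{k\ge n'}\P\{\mathcal B>k\}$. If there is a low entry in $[t-n',t]$, then $Q(t)\le K+\Pi(t-n',t]$. This proves (a).

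The same estimates and Lemma \ref{lem_elem}(a) give $n_0$, independent of $\mathcal M$, such that $\xi P^\alpha_{s,s+t}(\X_{K+n_0})\ge1/2$ for all large $t$, uniformly over $\mathcal M$. By Lemma \ref{lem_elem}(d), there is a time $t_1=t_1(\mathcal M)$ such that
\[
\xi P^\alpha_{s,s+t_1}=p\,\delta_\emp+(1-p)\xi_1,\qquad p=p_{K+n_0}/2,
\]
where $\xi_1$ is a probability measure. The measures $\xi_1$ again form a stochastically bounded family. After $k$ repetitions the distance in (b) is at most $2(1-p)^k$.
\end{proof}

For a constant environment with $\alpha_K\le1/2$, the lemma shows that $\delta_\emp P^\alpha_{0,t}$ is Cauchy in total variation. Its limit is the unique stationary law, and convergence to it is uniform over stochastically bounded families.

\begin{proposition}\label{prop_bounded}
If $\lambda<1$, every solution $\{\mu(t);t\ge0\}$ is stochastically bounded.
\end{proposition}

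\begin{proof}
Let $\theta=1/(2d)$ and $\varepsilon=(1-\lambda)\theta/16$. For integers $T,B,K$, to be chosen in this order, set
\[
f(\ell)=\exp\big(((\ell-K)\wedge B)/B\big),\qquad F(t)=\E f(Q(t)).
\]
Then $\alpha_K\le dS_K\le dF$. By Lemmas \ref{lem_forget}(a) and \ref{lem_elem}(a), it suffices to show that $F\le\theta$ at all times.

Suppose that $F\le\theta$ on $[0,t]$ and $F(t)\le\theta/2$. Let $\mathcal D$ be the number of departures in $(t,t+T]$, and let
\[
\mathcal E=\{\mathcal D\ge(1-\varepsilon)T,\ \ Q(t)+\Pi(t,t+T]\le K+B\}.
\]
By Lemma \ref{lem_elem}(a), the law of large numbers and Lemma \ref{lem_forget}(a), we can choose $T$, and then any large $B$, so that $\P\{\mathcal E^c,\,Q(t)\ge T\}\le\varepsilon$. These choices do not depend on $t$ or $K$. We take $K$ so large that $f(T)\le\varepsilon$ and $F(0)\le\theta/2$.

An arrival increases $f(Q)$ by at most $(e^{1/B}-1)f(Q)$. Since $\alpha_\ell$ decreases in $\ell$ and $f$ increases, Chebyshev's association inequality gives $\E[\alpha_Qf(Q)]\le\lambda F$. A departure never increases $f(Q)$, and on $\mathcal E$ it decreases it by $(1-e^{-1/B})f(Q)$. Every jump of $f(Q)$ has size at most $3/B$, and $f\le3$. Hence
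\[
F(t+T)-F(t)\le\frac TB\Big(\lambda F(t)-(1-\varepsilon)(F(t)-4\varepsilon)\Big)+\frac{C_T}{B^2}
\le-\frac TB(1-\lambda)\Big(F(t)-\frac\theta2\Big)
\]
for large $B$. Also $|F(u)-F(t)|\le C_T/B$ for $u\in[t,t+T]$. Thus, for large $B$, we have $F\le\theta$ on $[0,t+T]$ and $F(t+T)\le\theta/2$. Induction completes the proof.
\end{proof}

\section{Analysis of the Hydrodynamic Equations}\label{sec_contr}

Section \ref{sec_value} introduces contractive environments, and Section \ref{sec_diss} shows that they yield global stability. Sections \ref{sec_renewal} and \ref{sec_over} give sufficient conditions for an environment to be contractive.

\subsection{The Value of an Extra Job}\label{sec_value}

Fix an environment, an interval $[s_0,t]$ and $\kappa\in[0,1]$. Set $\beta_\ell=\alpha_{\ell-1}-\alpha_\ell\ge0$ for $\ell\ge1$. A \emph{cost} is a pair of bounded measurable functions $(c,b)$ with $c(u,0)=b(0)=0$ and
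\[
|c(u,\ell)-c(u,\ell-1)|\le\beta_\ell(u),\qquad |b(\ell)-b(\ell-1)|\le\kappa .
\]
Its value function is
\[
\varphi_s(x)=\E\Big[\int_s^tc(u,Q(u))\,du+b(Q(t))\ \Big|\ X(s)=x\Big],\qquad s\in[s_0,t].
\]
This function is bounded, so $M=1\vee\sup_{s,x}|\nabla\varphi_s(x)|$ is finite.

Let $\tau_0\ge s$ be the first time the queue is empty, and define
\[
e_s(x)=\E\Big[\exp\Big(-\int_s^{\tau_0}\beta_{Q(u)+1}(u)\,du\Big);\ \tau_0\le t\ \Big|\ X(s)=x\Big].
\]

\begin{lemma}\label{lem_marker}
We have $|\nabla\varphi_s(x)|\le1-e_s(x)+e_s(x)\sup_u|\nabla\varphi_u(\emp)|$. Moreover, $e_s\ge p_n$ on $\X_n$ if $t-s\ge2n$.
\end{lemma}

\begin{proof}
Since $e_s(\emp)=1$, we may assume $x\ne\emp$. Run queues from $x$ and $x^+$ with the same $\Pi$ and the same successive service times. Before $\tau_0$ their lengths are $Q$ and $Q+1$, until a point is accepted only by the shorter queue. This happens at rate $\beta_{Q+1}$, and the queues then merge. Thus $e_s(x)$ is the probability that $\tau_0\le t$ and no merger precedes $\tau_0$. The lower bound on $e_s$ follows from Lemma \ref{lem_elem}(d).

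Before merging, the running costs differ by at most the merging rate. Their expected difference up to $\tau_0\wedge t$ is therefore at most the probability of a merger by that time. If there is no merger and $\tau_0>t$, the terminal costs differ by at most $\kappa\le1$. In the remaining case, the two states at time $\tau_0$ are $\emp$ and $\emp^+$.
\end{proof}

\begin{lemma}\label{lem_resid}
If $\ell\ge1$ and $\xi$ is a finite signed measure on $(0,\infty)$ with total mass zero, then
\[
|\langle\varphi_s(\ell,\cdot),\xi\rangle|\le M\tv{\xi*U}.
\]
\end{lemma}

\begin{proof}
Write $y(r)=\varphi_s(\ell,r)$. This function equals a constant $y_\infty$ for $r>t-s$. Let $Z$ be the pure birth process with rates $\alpha$ and $Z(s)=\ell$. Put $\widehat\varphi_u(k)=\E\varphi_u(k,v)$ for $k\ge1$, and $\widehat\varphi_u(0)=\varphi_u(\emp)$. For $r\le t-s$, the Markov property at time $s+r$ gives
\begin{align*}
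y(r)&=\E\Big[\int_s^{s+r}c(u,Z(u))\,du+\widehat\varphi_{s+r}(Z(s+r)-1)\Big],\\
\E\,y(r+v)&=\E\Big[\int_s^{s+r}c(u,Z(u))\,du+\widehat\varphi_{s+r}(Z(s+r))\Big].
\end{align*}
Hence $z(r)=\E y(r+v)-y(r)$ satisfies $|z|\le M$, and it vanishes for $r>t-s$. Iterating this relation gives $y(r)=y_\infty-\langle z,\delta_r*U\rangle$. Now integrate against $\xi$.
\end{proof}

Let $\F$ be the set of bounded measurable functions $f$ of $(q,r)$ such that
\[
f(\emp)=0,\qquad|\nabla f|\le1,\qquad|f(\ell,r)-f(\ell,r')|\le C_0(1+|r-r'|).
\]
Put $\|\xi\|_\F=\sup_{f\in\F}|\langle f,\xi\rangle|$. By Lemma \ref{lem_resid} and \eqref{Ushift},
\begin{equation}\label{inF}
(\varphi_s-\varphi_s(\emp))/M\in\F .
\end{equation}
Every $f\in\F$ satisfies $|f(1,r)|\le1+C_0(2+r)$, and therefore
\begin{equation}\label{lip}
|f(x)-f(x')|\le C_1\big(1+|q(x)-q(x')|+|r(x)-r(x')|\big).
\end{equation}

\begin{definition}
Let $\gamma<1$. An environment is \emph{$(\gamma,\kappa)$-contractive} on $[s_0,t]$ if $|\nabla\varphi_s(\emp)|\le\gamma M$ for every cost and every $s\in[s_0,t]$.
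\end{definition}

In that case Lemma \ref{lem_marker} gives $M\le1\vee\gamma M$. Hence
\begin{equation}\label{gain}
M=1,\qquad|\nabla\varphi_s(x)|\le1-(1-\gamma)e_s(x).
\end{equation}

\subsection{A Criterion for Global Stability}\label{sec_diss}

Let $\mu$ and $\tilde\mu$ be solutions at the same load. Write $\Delta\mu=\mu-\tilde\mu$ and $\Delta S_\ell=S_\ell-\tilde S_\ell$. For $\theta\in[0,1]$, let $\mu^\theta=\tilde\mu+\theta\Delta\mu$, with queue length tails $S^\theta_\ell$. The \emph{averaged environment} of the pair is
\[
\bar\alpha_\ell(t)=\int_0^1\alpha_\ell[\mu^\theta(t)]\,d\theta .
\]
In this subsection, $P$, $\beta$, $\varphi$ and $e$ refer to $\bar\alpha$. For $\ell\ge1$, define the time-dependent positive measures
\[
\Gamma_\ell=\lambda\int_0^1\Big(\partial_2\Pd(S^\theta_{\ell-1},S^\theta_\ell)1_{\{q=\ell-1\}}+\partial_1\Pd(S^\theta_\ell,S^\theta_{\ell+1})1_{\{q=\ell\}}\Big)\mu^\theta\,d\theta .
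\]
Differentiating $\alpha_q[\mu^\theta]\mu^\theta$ in $\theta$ shows that
\[
(\alpha_q[\mu]-\bar\alpha_q)\mu-(\alpha_q[\tilde\mu]-\bar\alpha_q)\tilde\mu=\sum_{\ell\ge1}\Delta S_\ell\,\Gamma_\ell .
\]
Applying \eqref{duhamel} to each solution, with $\alpha'=\bar\alpha$, we obtain
\begin{equation}\label{linear}
\langle f,\Delta\mu(t)\rangle=\langle P_{s,t}f,\Delta\mu(s)\rangle+\int_s^t\sum_{\ell\ge1}\Delta S_\ell(u)\,\langle\nabla P_{u,t}f,\Gamma_\ell(u)\rangle\,du .
\end{equation}
The identities $(x-y)\partial_2\Pd=\Pd-dy^{d-1}$ and $(x-y)\partial_1\Pd=dx^{d-1}-\Pd$ give
\begin{equation}\label{mass}
\Gamma_\ell(\X)=\beta_\ell .
\end{equation}
In words, the interaction creates discrepancies at exactly the rate at which mergers remove them. Finally, let $\rho=\sum_\ell|\Delta S_\ell|\Gamma_\ell$, and note that $\rho\le d^2(\mu+\tilde\mu)$.

\begin{lemma}\label{lem_diss}
If $\bar\alpha$ is $(\gamma,\kappa)$-contractive on $[s,t]$, then
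\begin{align}
\kappa\sum_{\ell\ge1}|\Delta S_\ell(t)|+(1-\gamma)\int_s^t\langle e_u,\rho(u)\rangle\,du&\le\|\Delta\mu(s)\|_\F,\label{diss1}\\
(1-\gamma)\int_s^t\langle e_u,\rho(u)\rangle\,du&\le d\int_s^t\tv{\Delta\mu(s)P_{s,u}}\,du.\label{diss2}
\end{align}
\end{lemma}

\begin{proof}
Fix $n\ge0$, and choose the cost with increments
\[
c(u,\ell)-c(u,\ell-1)=\beta_\ell(u)\operatorname{sgn}\Delta S_\ell(u),\qquad b(\ell)-b(\ell-1)=\kappa1_{\{\ell\le n\}}\operatorname{sgn}\Delta S_\ell(t).
\]
By summation by parts and \eqref{mass}, $\langle c(u,q),\Delta\mu(u)\rangle=\rho(u)(\X)\le d$. Apply \eqref{linear} to the running and terminal costs, and use \eqref{gain}. This gives
\[
\int_s^t\rho(u)(\X)\,du+\kappa\sum_{\ell\le n}|\Delta S_\ell(t)|\le\langle\varphi_s,\Delta\mu(s)\rangle+\int_s^t\langle1-(1-\gamma)e_u,\rho(u)\rangle\,du .
\]
The finite term $\int_s^t\rho(u)(\X)\,du$ cancels. Using \eqref{inF} and letting $n\to\infty$ gives \eqref{diss1}. Taking $n=0$ and using $|c|\le d$ gives \eqref{diss2}.
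\end{proof}

\begin{proposition}\label{prop_criterion}
Let $\lambda<1$. Suppose that for every pair of solutions there are $s$, $\gamma<1$ and $\kappa\in[0,1]$ such that $\bar\alpha$ is $(\gamma,\kappa)$-contractive on $[s,t]$ for all $t\ge s$. Then the hydrodynamic equations are globally stable at $\lambda$.
\end{proposition}

\begin{proof}
For any pair of solutions, Proposition \ref{prop_bounded} gives $K$ with $\bar\alpha_K\le1/2$. Hence Lemma \ref{lem_forget} applies to $\bar\alpha$.

\emph{Uniqueness.} If both solutions are invariant states, then $\rho$ is constant in time. The right side of \eqref{diss2} is $o(t)$ by Lemma \ref{lem_forget}(b). The left side is at least $(1-\gamma)p_n\rho(\X_n)(t-s-2n)$ by Lemma \ref{lem_marker}. Thus $\rho=0$. By \eqref{linear}, $\Delta\mu=\Delta\mu P_{s,t}\to0$, so the two states are equal.

\emph{Asymptotic stationarity.} Let $\mu$ be any solution, fix $h>0$, and take $\tilde\mu=\mu(\cdot+h)$. By \eqref{lip} and Lemma \ref{lem_elem}(c), $\|\Delta\mu(s)\|_\F<\infty$. Hence \eqref{diss1} gives $\int_s^\infty\rho(u)(\X_n)\,du<\infty$ for every $n$. Since $\rho\le d^2(\mu+\tilde\mu)$ and $\mu$ is stochastically bounded, it follows that $\int_{t-T}^t\rho(u)(\X)\,du\to0$ as $t\to\infty$, for every $T$. By \eqref{linear},
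\[
\tv{\Delta\mu(t)}\le\tv{\Delta\mu(t-T)P_{t-T,t}}+2\int_{t-T}^t\rho(u)(\X)\,du .
\]
Let $t\to\infty$ and then $T\to\infty$. Lemma \ref{lem_forget}(b) yields $\tv{\mu(t+h)-\mu(t)}\to0$.

\emph{Convergence.} Every sequence of times tending to infinity has a subsequence $t_n$ along which the law of $Q(t_n)$ converges. Then $\alpha[\mu(t_n)]$ converges, uniformly in $\ell$, to a constant environment $\alpha^*$ with $\alpha^*_K\le1/2$ for some $K$. By the previous step, $\alpha[\mu(t_n-u)]$ has the same limit for each $u\ge0$. By \eqref{duhamel},
\[
\tv{\mu(t_n)-\mu(t_n-T)P^{\alpha^*}_{0,T}}\to0\qquad\text{for every }T.
\]
Letting $T\to\infty$ shows that $\mu(t_n)$ converges in total variation to the stationary law $\pi$ of the $\alpha^*$-queue. Therefore $\alpha[\pi]=\alpha^*$, and $\pi$ is an invariant state. By uniqueness, $\mu(t)\to\pi$.
\end{proof}

\subsection{Proof of the Renewal Criterion}\label{sec_renewal}

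For $a>0$, define the signed measure $\xi_a(dr)=(g(a+r)-\Gb(a)g(r))\,dr$, which has total mass zero. Set
\[
H(a)=\Gb(a)+\tv{\xi_a*U}.
\]
Every averaged environment satisfies $\lambda\le\alpha_0\le\lambda d$. In such an environment, let $s+\tau$ be the first arrival time at a queue that is empty at time $s$. Then $\tau$ is finite, and its hazard rate is at most $\lambda d$.

\begin{lemma}\label{lem_first}
If $\kappa=0$, then $|\nabla\varphi_s(\emp)|\le M\,\E H(\tau)$.
\end{lemma}

\begin{proof}
Extend $c$ and $\varphi$ by zero after time $t$. Run queues from $\emp$ and from $(1,v)$ with the same $\Pi$. If $v<\tau$, they merge at time $s+v$. If $v>\tau$, then at time $s+\tau$ the first queue is in state $\emp^+$, and the second is in state $(1,v-\tau)$ or $(2,v-\tau)$. Let $\pi_1$ and $\pi_2$ be the probabilities of these two outcomes, so that $\pi_1+\pi_2=\E\Gb(\tau)$.

Up to time $s+\tau\wedge v$, the running costs differ by at most $\beta_1$, which is the rate of the first outcome. They therefore contribute at most $\pi_1$. Replacing $(2,v-\tau)$ by $(1,v-\tau)$ changes the expected value by at most $M\pi_2$. What remains is $\E\langle\varphi_{s+\tau}(1,\cdot),\xi_\tau\rangle$, which is bounded by Lemma \ref{lem_resid}.
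\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} for small $\lambda$]
By \eqref{Ushift}, $H(a)\le\Gb(a)+C_0\E[2+v;\,v>a]$. This bound is finite at $a=0$ and decreases to zero. Since $\tau$ stochastically dominates an exponential variable of rate $\lambda d$, we have $\E H(\tau)\le1/2$ for small $\lambda$. Now apply Lemma \ref{lem_first} and Proposition \ref{prop_criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_renewal}]
Let $I<1/2$ be the integral in \eqref{cond}, and let $V(x)$ be the variation of $\ru$ on $(x,\infty)$. For $x>0$ it is finite, because $\ru\ge0$ and $\ru^\uparrow(x,\infty)<\infty$. Thus $\ru$ has a limit at infinity, which equals one by the elementary renewal theorem. It follows that, for almost every $x$,
\[
V(x)-\ru(x)=2\ru^\uparrow(x,\infty)-1 .
\]

By the renewal equation $\ru=g+g*\ru$, the density of $\xi_a*U$ at $y$ is
\[
\ru(y+a)-\int_0^ag(x)\ru(y+a-x)\,dx-\Gb(a)\ru(y)=\E\big[\ru(y+a)-\ru(y+a-v\wedge a)\big].
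\]
Integrating its absolute value over $y>0$ gives
\[
\tv{\xi_a*U}\le\E\int_{a-v\wedge a}^aV(x)\,dx=\int_0^a\Gb(a-x)V(x)\,dx .
\]
Since also $G(a)=\int_0^a\Gb(a-x)\ru(x)\,dx$, we obtain
\[
H(a)\le1-\int_0^a\Gb(a-x)\big(1-2\ru^\uparrow(x,\infty)\big)\,dx .
\]

Let $v_e$ have density $\Gb$ and be independent of $\tau$. The bound on the hazard rate of $\tau$ implies $\P\{0<\tau-v_e<x\}\le(1-e^{-\lambda dx})\P\{\tau>v_e\}$. Therefore
\begin{align*}
\E H(\tau)&\le1-\P\{\tau>v_e\}+2\int\P\{0<\tau-v_e<x\}\,\ru^\uparrow(dx)\\
&\le1-(1-2I)\P\{\tau>v_e\}\ \le\ 1-(1-2I)\E e^{-dv_e}.
\end{align*}
The last expression is a constant $\gamma<1$. Lemma \ref{lem_first} and Proposition \ref{prop_criterion} complete the proof.
\end{proof}

\subsection{The Overloaded M/G/1 Queue}\label{sec_over}

Let $P^*_t$ be the transition semigroup for the environment $\alpha_\ell\equiv d$.

\begin{proposition}\label{prop_liouville}
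$\displaystyle\limsup_{t\to\infty}\ \sup_{f\in\F}|\nabla P^*_tf(\emp)|\le1-\frac1d$.
\end{proposition}

\begin{proof}
Take $t_n\to\infty$ and $f_n\in\F$. We suppress the dependence on $n$ of $f$ and of the functions built from it, and all limits are as $n\to\infty$. Extend $f$ to $\Z\times(0,\infty)$ by $f(\ell,r)=f(1,r)$ for $\ell\le0$.

\emph{Step 1: the queue without a boundary.} Let $\mathcal N(t)$ and $\mathcal R(t)$ be the counting process and forward recurrence time of a renewal process with interarrival law $G$, independent of $\Pi$. Define
\[
\Phi(s,t,\ell)=\E f\big(\ell+\Pi(0,s]-\mathcal N(t),\,\mathcal R(t)\big).
\]
Let $\mathsf D$ denote the forward difference in $\ell$. Then
\[
|\mathsf D\Phi|\le1,\qquad\partial_s\Phi=d\,\mathsf D\Phi,\qquad|\mathsf D^2\Phi|\le\epsilon(s),
\]
where $\epsilon(s)$ is the total variation norm of the difference between the laws of $\Pi(0,s]$ and $\Pi(0,s]+1$. It tends to zero as $s\to\infty$.

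For $h\ge0$, use the sequences $(v_i)$ and $(v_i')$ of Lemma \ref{lem_coupling} to compute $\Phi$ at $t+h$ and at $t$, respectively. On $\{\sigma>t\}$, the two renewal counts are at most $J$ and $J'$, and both forward recurrence times are at most $\sigma$. Hence
\begin{multline}\label{couple}
\Big|\Phi(s,t+h,\ell)-\Phi(s,t,\ell)-\E\big[\Phi(s,t-\sigma,\ell-J)-\Phi(s,t-\sigma,\ell-J');\,\sigma\le t\big]\Big|\\
\le\E\big[J+J'+C_0(1+\sigma);\,\sigma>t\big].
\end{multline}
The same argument, applied to $\mathsf Df$, gives
\[
|\mathsf D\Phi(s,t+h,\ell)-\mathsf D\Phi(s,t,\ell)|\le\epsilon(s)\E[J+J']+2\P\{\sigma>t\}.
\]
Also $|\partial_s\mathsf D\Phi|\le d\epsilon(s)$. After passing to a subsequence, there is therefore a number $\chi\in[-1,1]$ such that $\mathsf D\Phi(t_n+h_1,t_n+h_2,\ell)\to\chi$ for all $h_1,h_2\in\R$ and $\ell\in\Z$.

At times $s=t_n+h_1$ and $t=t_n+h_2$, the expectation on the left of \eqref{couple} then converges to $\chi\E[J'-J]=-\chi h$, by dominated convergence. The right side tends to zero. Thus $F(t,\ell)=\Phi(t,t,\ell)$ satisfies
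\begin{equation}\label{free}
F(t_n+h,\ell)-F(t_n,0)\to\chi\big(\ell+(d-1)h\big),\qquad h\in\R,\ \ell\in\Z .
\end{equation}
Moreover, \eqref{couple} gives $|F(t,\ell)-F(t',0)|\le C(1+|\ell|+|t-t'|)$ for all $t,t'\ge0$, and $|F(0,0)|\le1$.

\emph{Step 2: restoring the boundary.} Let $H_0(t)=P^*_tf(\emp)$, $H_1(t)=\E P^*_tf(\emp^+)$ and $w(t)=H_0(t)-F(t,0)$. Let $\mathcal B$ be the busy period started by one job, and let $\tau$ be an independent exponential variable of rate $d$. Since $d>1$, we have $\varrho:=\P\{\mathcal B<\infty\}<1$. Until time $\mathcal B$, the queue started from $\emp^+$ agrees with the process of Step 1 started from $\ell=1$. Therefore
\[
H_1(t)=F(t,1)+\E[w(t-\mathcal B);\,\mathcal B\le t],\qquad H_0(t)=\E[H_1(t-\tau);\,\tau\le t].
\]
It follows that $w$ solves the defective renewal equation
\[
w(t)=z(t)+\E[w(t-\tau-\mathcal B);\,\tau+\mathcal B\le t],\qquad z(t)=\E[F(t-\tau,1);\,\tau\le t]-F(t,0).
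\]
By Step 1, $|z|\le C$, and $z(t_n+h)\to\chi(1-(d-1)\E\tau)=\chi/d$ for every $h$. Iterating the renewal equation gives $|w|\le C/(1-\varrho)$ and $w(t_n+h)\to\chi/(d(1-\varrho))$. Finally,
\[
H_1(t_n)-H_0(t_n)=F(t_n,1)-F(t_n,0)+\E[w(t_n-\mathcal B);\,\mathcal B\le t_n]-w(t_n)\to\chi\Big(1-\frac1d\Big).
\]
Since $|\chi|\le1$ and the original sequences were arbitrary, the result follows.
\end{proof}

\begin{proposition}\label{prop_contr}
There are $L\in\N$ and $\eta,\kappa\in(0,1)$, depending only on $G$ and $d$, with the following property. If $\lambda\in[1-\eta,1)$ and two solutions satisfy $S_L,\tilde S_L\ge1-\eta$ on $[s_0,t)$, then their averaged environment is $(1-\frac1{2d},\kappa)$-contractive on $[s_0,t]$.
\end{proposition}

\begin{proof}
Choose $T$ such that $\sup_{f\in\F}|\nabla P^*_Tf(\emp)|\le1-\frac3{4d}$. The hypothesis gives $\bar\alpha_\ell\ge d(1-\eta)^d\ge d-d^2\eta$ for $\ell<L$.

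Start the $\bar\alpha$-queue and the queue with arrival rate $d$ at time $s$, both from $\emp$ or both from $\emp^+$. Use the same $\Pi$ and the same successive service times $v_0,v_1,\dots$, and let $\mathcal A=\Pi(s,s+T]$. The two queues agree up to time $(s+T)\wedge t$ outside an event of probability at most
\[
\P\{\mathcal A\ge L-1\}+d^2\eta T .
\]
Throughout this period, $q+r\le\sum_{i=0}^{\mathcal A}(1+v_i)$ for both queues. This bound is integrable, and its law does not depend on $L$ or $\eta$. Moreover,
\[
|c(u,\ell)|\le\bar\alpha_0(u)-\bar\alpha_\ell(u)\le d^2\eta+d1_{\{\ell\ge L\}},
\]
so the expected absolute running cost over the period tends to zero as $L\to\infty$ and $\eta\to0$.

If $s+T\le t$, apply these observations to $f=(\varphi_{s+T}-\varphi_{s+T}(\emp))/M$, which lies in $\F$ by \eqref{inF}. With \eqref{lip}, we obtain
\[
|\nabla\varphi_s(\emp)|\le M\Big(1-\frac3{4d}+o(1)\Big)
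\]
as $L\to\infty$ and $\eta\to0$, uniformly in the cost and the solutions. If $s+T>t$, then $|\nabla\varphi_s(\emp)|\le o(1)+\kappa(1+2dT)$. It remains to take $L$ large and $\eta,\kappa$ small.
\end{proof}

\section{Solutions in Heavy Traffic}\label{sec_heavy}

Fix $L,\eta,\kappa$ as in Proposition \ref{prop_contr}. The goal of this section is the following bound.

\begin{proposition}\label{prop_high}
There is $\lambda_*\in[1-\eta,1)$ such that every solution at a load $\lambda\in(\lambda_*,1)$ satisfies $S_L(t)\ge1-\eta$ for all sufficiently large $t$.
\end{proposition}

Section \ref{sec_persist} shows that the bound persists once the solution is far from empty and moves slowly. Section \ref{sec_typical} shows that most times have both properties.

\subsection{Persistence}\label{sec_persist}

\begin{lemma}\label{lem_persist}
There are $\varepsilon>0$ and $j\in\N$, depending only on $G$ and $d$, with the following property. Suppose that $\lambda\in[1-\varepsilon,1)$ and that a solution satisfies
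\[
\P\{Q(t_0)<j\}\le\varepsilon,\qquad\|\mu(t_0+1)-\mu(t_0)\|_\F\le\varepsilon .
\]
Then $S_L(t)\ge1-\eta$ for all $t\ge t_0$.
\end{lemma}

\begin{proof}
Take $t_0=0$, $j\ge L$ and $\varepsilon\le\eta$, and write $y(t)=1-S_L(t)$. Choose an integer $k>L$ with $\varepsilon_1(k-L)\le\eta/4$. If $Q(t)<L$ and the initial job is still in service, then $Q(0)<L$. Hence Lemma \ref{lem_elem}(a) gives $\mu(t)(\X_k)\ge y(t)-\varepsilon-\eta/4$. By Lemma \ref{lem_elem}(d),
\begin{equation}\label{idle}
\int_{t+2k}^{t+2k+1}(1-S_1(u))\,du\ge p_k\big(y(t)-\varepsilon-\eta/4\big).
\end{equation}
Choose $n$ such that $np_k\eta/2>1+\omega(n)$. By Lemma \ref{lem_elem}(c), we have $y<\eta$ on $[0,n+2k+1]$ if $j$ is large and $\varepsilon$ is small.

Suppose that $t_1=\inf\{t:y(t)>\eta\}$ is finite. By right continuity, $y(t_1)\ge\eta$. For $t\le t_1-1$, Proposition \ref{prop_contr} applies on $[0,t]$ to the solutions $\mu$ and $\mu(\cdot+1)$. Thus \eqref{diss1} gives
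\begin{equation}\label{speed}
\sum_{\ell\ge1}|S_\ell(t+1)-S_\ell(t)|\le\varepsilon/\kappa,\qquad t\le t_1-1 .
\end{equation}
In particular, $y(t_1-2k-i)\ge\eta-(2k+n)\varepsilon/\kappa$ for $1\le i\le n$. Summing \eqref{idle} over these times shows that, for small $\varepsilon$,
\[
\int_{t_1-n}^{t_1}(1-S_1(u))\,du\ge np_k\eta/2>1+\omega(n).
\]
On the other hand, \eqref{speed} gives $\E[Q(t_1)-Q(t_1-n)]\le n\varepsilon/\kappa$. By Lemma \ref{lem_elem}(e), the same integral is at most $n\varepsilon+n\varepsilon/\kappa+\omega(n)$. This is a contradiction for small $\varepsilon$.
\end{proof}

\subsection{Behavior at Typical Times}\label{sec_typical}

Fix loads $\lambda_n\in[1/2,1)$ with $\lambda_n\to1$, and for each $n$ an arbitrary solution at load $\lambda_n$. We suppress the index $n$. For uniformly bounded nonnegative functions $F=F_n$ of time, define
\[
\Av F=\limsup_{n\to\infty}\ \limsup_{t\to\infty}\ \frac1t\int_0^tF_n(u)\,du .
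\]
This functional is monotone, subadditive and invariant under time shifts. Because $t\to\infty$ first, the terms involving $R(0)$ in Lemma \ref{lem_elem}(a) and (b) do not contribute to it. Let $m(t)=\max\{\ell:S_\ell(t)\ge1/2\}$ be the median queue length.

\begin{lemma}\label{lem_typ}
\begin{enumerate}
\item For all $j$ and $T$, $\Av\P\{Q(t)<j\}=0$ and $\Av\P\{\min_{[t,t+T]}Q=0\}=0$.
\item $\lim_{B\to\infty}\Av\P\{|Q(t)-m(t)|\ge B\}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each solution, Proposition \ref{prop_bounded} gives $\E[Q(k)-Q(0)]\le\E[Q(k)\wedge\Pi(0,k]]=o(k)$. By Lemma \ref{lem_elem}(e), the upper time average of $1-S_1$ is at most $1-\lambda$. Hence $\Av(1-S_1)=0$. Lemma \ref{lem_elem}(d) then gives $\Av\mu(t)(\X_k)=0$ for every $k$. Part (a) follows from this and Lemma \ref{lem_elem}(a) and (c).

For (b), let $\tilde Q$ be an independent copy of $Q$, and let $V=Q-\tilde Q$. Let $\psi\ge0$ satisfy $\psi(0)=0$ and $\psi'(z)=(-1)\vee(z/B)\wedge1$. Since $\alpha_\ell$ decreases in $\ell$,
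\[
\E\big[\psi'(V)(\alpha_Q-\alpha_{\tilde Q})\big]\le-\Lambda_B,\qquad\text{where}\quad\Lambda_B(t)=\E\big[|\alpha_Q-\alpha_{\tilde Q}|;\,|V|\ge B\big](t).
\]
Let $\mathcal D$ be the number of departures from $Q$ in $(t,t+T]$. The function $\psi'$ is $1/B$-Lipschitz. We approximate the jump of $\psi(V)$ at an arrival at time $u$ by $\pm\psi'(V(u-))$, and the jump at a departure by $\mp\psi'(V(t))$. By Lemma \ref{lem_elem}(c), this gives
\begin{equation}\label{huber}
\E\big[\psi(V(t+T))-\psi(V(t))\big]\le-\int_t^{t+T}\Lambda_B(u)\,du+2\E|\mathcal D-T|+\frac{C_T}B .
\end{equation}

The left side has a nonnegative lower time average. Indeed, the average telescopes, and by Lemma \ref{lem_elem}(c),
\[
\E[\psi(V(t))-\psi(V(0))]\ge-\E\big[\psi(V(0))\wedge|V(t)-V(0)|\big]=-o(t).
\]
Unless the queue empties, $\mathcal D$ is a renewal count with delay $R(t)$. Thus part (a), Lemma \ref{lem_elem}(a) and (c), and the law of large numbers give $\Av\E|\mathcal D-T|=o(T)$. Average \eqref{huber}, let $B\to\infty$ and then let $T\to\infty$. We conclude that $\Av\Lambda_B\to0$ as $B\to\infty$.

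It remains to compare $\Lambda_B$ with the tails about $m=m(t)$. Write $y=S_{m+1}<1/2$. We have $\alpha_\ell\le\lambda dy^{d-1}$ for $\ell>m$, and $\alpha_\ell\ge\lambda dS_m^{d-1}$ for $\ell<m$. Restricting the expectation in $\Lambda_B$ to $\{\tilde Q\le m,\,Q\ge m+B\}$ and to $\{\tilde Q\ge m,\,Q\le m-B\}$ gives, respectively,
\begin{align*}
\Lambda_B&\ge\lambda\big(1-y^d-(1-y)dy^{d-1}\big)\P\{Q\ge m+B\}\ge\tfrac\lambda4\,\P\{Q\ge m+B\},\\
\Lambda_B&\ge\lambda(d-1)S_m^d\,\P\{Q\le m-B\}\ge\lambda2^{-d}\,\P\{Q\le m-B\}.\qedhere
\end{align*}
\end{proof}

Let $\mathcal K_B(t)=\{|q-m(t)|\le B,\ r\le B\}$, and let $\mathcal O_B(t)$ be the event that $X(t)$ or $X(t+1)$ lies outside $\mathcal K_B(t)$. Define
\[
\Theta_B(t)=\E\big[1+|Q(t+1)-Q(t)|+|R(t+1)-R(t)|;\ \mathcal O_B(t)\big].
\]
By Lemma \ref{lem_typ}(b) and Lemma \ref{lem_elem}(a) and (c),
\begin{equation}\label{outside}
\lim_{B\to\infty}\Av\Theta_B=0 .
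\end{equation}

\begin{lemma}\label{lem_slow}
$\Av\|\mu(t+1)-\mu(t)\|_\F=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: a coupling.} For each $s$ we construct two processes $(Y,\mathcal R)$ and $(Y',\mathcal R')$ on $[s,\infty)$, with values in $\Z\times(0,\infty)$. They are queues whose servers never idle, so their lengths may become negative. They use the same $\Pi$, and their environments at time $t$ are $\alpha(t)$ and $\alpha(t+1)$, extended by $\alpha_\ell=\alpha_0$ for $\ell<0$.

Their initial states have the joint law of $(Q,R)(s)$ and $(Q,R)(s+1)$, with an empty state replaced by $(0,1)$. Their later service times are coupled by Lemma \ref{lem_coupling}, with $h=|\mathcal R(s)-\mathcal R'(s)|$. The departure epochs are then independent of $\Pi$. They coincide from some time $s+\sigma_s$ on, where $\sigma_s$ is tight, uniformly in $n$ for large $s$. By Lemmas \ref{lem_elem}(c) and \ref{lem_coupling}, both $\E|Y(s)-Y'(s)|$ and the mean number of unmatched departures are at most $C$.

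Fix $T$, and let $\zeta=\zeta(s)=\P\{\min_{[s,s+T+1]}Q=0\}$. By Lemma \ref{lem_typ}(a), $\Av\zeta=0$. On $[s,s+T]$, the two processes can be coupled with $(Q,R)$ and $(Q,R)(\cdot+1)$, respectively, each with failure probability at most $\zeta$. Consequently, for all $\ell\in\Z$,
\begin{equation}\label{rates}
\big|\alpha_\ell(t)-\lambda\Pd\big(\P\{Y(t)\ge\ell\},\P\{Y(t)\ge\ell+1\}\big)\big|\le d^2\zeta,
\end{equation}
and likewise for $\alpha_\ell(t+1)$ and $Y'$.

For a bounded nonnegative function $F(s,t)$, let $\Av^*F$ be the upper limit, as $T\to\infty$, of $\Av$ applied to $s\mapsto T^{-1}\int_s^{s+T}F(s,t)\,dt$. For functions of $t$ alone, $\Av^*=\Av$.

\emph{Step 2: discrepancies of opposite sign rarely occur at the same level.} Define
\[
\vartheta_\ell(t)=\P\{Y(t)=\ell>Y'(t)\}\wedge\P\{Y'(t)=\ell>Y(t)\}.
\]
Let $Z=Y\vee Y'$ and $z_\ell=\P\{Z\ge\ell\}$. Both $\P\{Y\ge\ell\}$ and $\P\{Y'\ge\ell\}$ are at most $z_\ell-\vartheta_\ell$. By \eqref{rates}, $Z$ jumps up from $\ell$ at rate at most
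\[
\lambda\Pd(z_\ell-\vartheta_\ell,z_{\ell+1})+d^2\zeta\le\lambda\Pd(z_\ell,z_{\ell+1})-\lambda\vartheta_\ell^{d-1}+d^2\zeta .
\]
Since $\P\{Z=\ell\}\ge\vartheta_\ell$, the mean rate of upward jumps of $Z$ is at most $\lambda-\lambda\sum_\ell\vartheta_\ell^d+d^2\zeta$. That of $Y$ is at least $\lambda-d^2\zeta$. The process $Z-Y$ is nonnegative. It is unchanged by common departures and changes by at most one at an unmatched departure. Hence
\begin{equation}\label{annih}
\lambda\int_s^{s+T}\sum_\ell\vartheta_\ell(t)^d\,dt\le C+2d^2\zeta T .
\end{equation}

\emph{Step 3: one of the two signs is rare.} Fix $B\in\N$ and $\varepsilon>0$. For $t\in[s,s+T-2]$, write $m=m(t)$ and define
\[
\mathcal E_\pm(t)=\big\{\pm(Y(t)-Y'(t))>0,\ \ |Y(t)-m|\vee|Y'(t)-m|\le B,\ \ s+\sigma_s\le t\big\}.
\]
We claim that there are $\zeta_0,\vartheta_*>0$, depending only on $B,\varepsilon,G,d$, such that for large $s$ with $\zeta\le\zeta_0$,
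\begin{equation}\label{claim}
\P(\mathcal E_+(t))\wedge\P(\mathcal E_-(t))\ge\varepsilon\quad\Longrightarrow\quad\vartheta_{m+B}\ge\vartheta_*\ \text{ on }[t+1,t+2].
\end{equation}

For $u\in[t+h,t+2]$, let $\mathcal G_u$ be the event that each process has at most $D$ departures in $(t,t+2]$ and none in $(u-h,u]$. By Lemma \ref{lem_elem}(b) and (c), we can choose $D$ and then $h$ so that $\P(\mathcal G_u)\ge1-\varepsilon/2$ for large $s$ and small $\zeta$. We also require $(I+1)h\le1$, where $I=2B+D$. Put $k=m-B-D$, and assume the hypothesis of \eqref{claim}.

We first show by induction on $i\le I$ that both processes have arrival rate at least some constant $a_i>0$ at all levels $\ell\le k+i$, throughout $[t+ih,t+2]$. By \eqref{rates}, it suffices to bound $\P\{Y\wedge Y'\ge k+i\}$ from below on that interval and to decrease $\zeta_0$. On $\mathcal E_+(t)\cap\mathcal G_u$, both processes stay at or above $k$ on $[t,t+2]$, which settles $i=0$. Now let $u\ge t+(i+1)h$. If, on the same event, $\Pi$ has at least $i+1$ points in $(u-h,u]$ with marks below $a_i$, then $Y(u)\wedge Y'(u)\ge k+i+1$. The points of $\Pi$ after $t$ are independent of $\mathcal E_+(t)\cap\mathcal G_u$, so this completes the induction.

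Now fix $u\in[t+1,t+2]$. On $\mathcal E_+(t)\cap\mathcal G_u$, let $i$ be $m+B-Y(t)$ plus the number of departures in $(t,u]$. Then $0\le i\le I$. With conditional probability bounded below, $\Pi$ has no point in $(t,u-h]$ and exactly $i$ points in $(u-h,u]$, all with marks below $a_I$. Both processes accept these points, so $Y(u)=m+B>Y'(u)$. The argument for $\mathcal E_-(t)$ is symmetric, and \eqref{claim} follows.

By \eqref{annih} and Fubini's theorem, the set of $t$ satisfying the hypothesis of \eqref{claim} has Lebesgue measure at most $2(C+2d^2\zeta T)/\vartheta_*^d$. Write
\[
\Upsilon(s,t)=\P\{Y(t)>Y'(t)\}\wedge\P\{Y(t)<Y'(t)\}.
\]
Since $\Av\zeta=0$ and $\sigma_s$ is tight, we obtain $\Av^*\Upsilon\le\varepsilon+2\Av\Theta_B$. By \eqref{outside}, $\Av^*\Upsilon=0$.

\emph{Step 4: both signs are rare.} The mean number of arrivals to $Q$ in $(t,t+1]$ is $\lambda$. Unless the queue empties, its departures after $s$ form a renewal process with delay $R(s)$. Blackwell's theorem \cite[Chapter V]{Asm}, together with Lemma \ref{lem_elem}(a) and (c), therefore gives
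\[
\Av^*\big|\E[Q(t+1)-Q(t)]\big|=0 .
\]
Let $\psi$ be the nearest-point projection of $\Z$ onto $[m(t)-B,m(t)+B]$, and let $W=\psi(Y'(t))-\psi(Y(t))$. Then
\[
\E|W|\le|\E W|+4B\Upsilon,\qquad|\E W|\le\big|\E[Q(t+1)-Q(t)]\big|+\Theta_B(t)+4B\zeta .
\]
Also $\P\{Y(t)\ne Y'(t)\}\le\E|W|+2\Theta_B(t)+2\zeta$. Apply $\Av^*$ and let $B\to\infty$. Since the residual times agree after $s+\sigma_s$, we find that
\[
\Av^*\P\{(Y,\mathcal R)(t)\ne(Y',\mathcal R')(t)\}=0 .
\]
Let $\Xi(t)$ be the total variation norm of the difference between the laws of $(Q,R)(t)$ and $(Q,R)(t+1)$. We have shown that $\Av\Xi=0$.

\emph{Step 5: conclusion.} Let $f\in\F$. By \eqref{lip}, the values of $f$ on $\mathcal K_B(t)$ lie in an interval of length $C_1(1+3B)$. Let $f_1$ be the composition of $f$ with the projection onto that interval. The function $f-f_1$ vanishes on $\mathcal K_B(t)$ and still satisfies \eqref{lip}. Hence
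\[
\|\mu(t+1)-\mu(t)\|_\F\le C_1(1+3B)\,\Xi(t)+C_1\Theta_B(t).
\]
The lemma follows from Step 4 and \eqref{outside}.
\end{proof}

\subsection{Proof of the Main Theorem}\label{sec_end}

\begin{proof}[Proof of Proposition \ref{prop_high}]
If the proposition fails, there are loads $\lambda_n\to1$ and solutions at those loads for which $S_L(t)<1-\eta$ at arbitrarily large times. Let $\varepsilon$ and $j$ be as in Lemma \ref{lem_persist}. By Lemmas \ref{lem_typ}(a) and \ref{lem_slow},
\[
\Av\big(\P\{Q(t)<j\}+\|\mu(t+1)-\mu(t)\|_\F\big)=0 .
\]
For large $n$, the $n$th solution therefore satisfies the hypotheses of Lemma \ref{lem_persist} at some time $t_0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Small loads were treated in Section \ref{sec_renewal}. Let $\lambda\in(\lambda_*,1)$. By Proposition \ref{prop_high}, any two solutions satisfy $S_L,\tilde S_L\ge1-\eta$ after some time $s$. By Proposition \ref{prop_contr}, their averaged environment is $(1-\frac1{2d},\kappa)$-contractive on $[s,t]$ for every $t$. Proposition \ref{prop_criterion} now gives global stability.
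\end{proof}

\section{Proof of the Convergence Result}\label{sec_conv}

We use the usual compactness and uniqueness scheme, as in \cite{VDK,Gra}. The limit theorem in \cite{AR} requires a finite mean initial queue length, which may fail in equilibrium under Assumption \ref{asm_G}. We therefore include short proofs of the two facts we need. Uniform bounds related to the first appear in \cite{Bra}.

\subsection{Relative Compactness}

\begin{lemma}\label{lem_tight}
Suppose Assumption \ref{asm_E} holds with $\lambda<1$. In equilibrium, the laws of $X^{(N),1}(0)$ are tight on $\X$. On the event that the queue is busy, the age and residual time have joint density $\lambda g(a+r)$.
\end{lemma}

\begin{proof}
An integrable increment of a stationary process has mean zero. By symmetry, arrivals, departures and service entries at a given queue therefore all have rate $\lambda$. Campbell's formula gives the stated density.

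Let $S^{(N)}_K=\mu^{(N)}(q\ge K)$. It remains to show that $\varsigma:=\lim_K\limsup_N\E S^{(N)}_K(0)$ is zero. Applying the same balance to $(Q-K)^+$ shows that, over $(0,T]$, departures from lengths above $K$ and arrivals at lengths at least $K$ have the same mean number. Per queue, this number is at most
\[
\E\int_{(0,T]}S^{(N)}_K(u-)\,\frac{dE^{(N)}(u)}N=\lambda T\,\E S^{(N)}_K(0)+o(1),\qquad N\to\infty .
\]
To justify the equality, integrate by parts. The variation of $S^{(N)}_K$ on $[0,T]$ has mean at most $2\lambda T$, and $E^{(N)}(u)/N\to\lambda u$ uniformly on $[0,T]$, in probability. Moreover, $E^{(N)}(T)/N$ is uniformly integrable.

Fix $\varepsilon>0$ and take $T$ large. A queue with length at least $K+T$ and residual time at most $\varepsilon T/2$ has, with probability at least $1-\varepsilon$, at least $(1-\varepsilon)T$ departures from lengths above $K$ in $(0,T]$. The residual time exceeds $\varepsilon T/2$ with probability at most $\varepsilon$. Letting $N\to\infty$ and then $K\to\infty$ gives $\lambda\varsigma\ge(1-\varepsilon)^2(\varsigma-\varepsilon)$. Since $\varepsilon$ is arbitrary and $\lambda<1$, we have $\varsigma=0$.
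\end{proof}

\subsection{Characterization of Subsequential Limits}

\begin{proposition}\label{prop_finite}
Suppose the initial states and arrival epochs are deterministic, $\mu^{(N)}(0)\to\xi$ weakly, and $E^{(N)}(u)/N\to\lambda u$ uniformly on $[0,1]$. If $\xi(r=1)=0$, then $\mu^{(N)}(1)\to\mu(1)$ weakly, in probability, where $\mu$ is the solution with $\mu(0)=\xi$.
\end{proposition}

\begin{proof}
Choose a queue uniformly at random and explore its past from time $t\le1$. List the arrivals in $(0,t]$ that sampled it. For each such arrival, at time $u$ say, explore the other $d-1$ sampled queues over $(0,u)$ in the same way. Attach to each explored queue its initial state and its sequence of service times, and to each arrival its tie-breaking variable. These data determine the state of the chosen queue at time $t$.

The samples are independent and uniform. Applying the Poisson limit for Bernoulli trials to one explored queue at a time shows that the data converge in law to a marked tree. In this tree, each queue is sampled at the points of a Poisson process of rate $\lambda d$, each point introduces $d-1$ new queues, and the initial states are independent with law $\xi$. This is a Yule tree run for a finite time, so it is almost surely finite. Hence the probability of meeting a queue twice tends to zero, and two independently chosen queues give independent limiting trees.

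Let $\hat\mu(t)$ be the law of the state of the root of the limiting tree. The queues compared with the root at time $u$ are independent with law $\hat\mu(u)$. A root of length $\ell$ therefore receives the job with probability $\alpha_\ell[\hat\mu(u)]/(\lambda d)$. Thus $\hat\mu$ solves \eqref{hydro}, and $\hat\mu=\mu$.

Now take $t=1$. Almost surely, no departure in the tree coincides with a sampling time or with time $1$. The state of the root is therefore an almost surely continuous function of the marked tree. It follows that, for bounded continuous $f$, the first two moments of $\langle f,\mu^{(N)}(1)\rangle$ converge to $\langle f,\mu(1)\rangle$ and its square.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_stat}]
By Lemma \ref{lem_tight}, the mean measures of $\mu^{(N)}(0)$ are tight. Hence the laws of the random measures $\mu^{(N)}(0)$ are tight \cite[Proposition I.2.2]{Szn}. Let $\xi$ be a subsequential limit in distribution. By the density formula in Lemma \ref{lem_tight}, $\xi(r=1)=0$ almost surely.

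Use a Skorokhod representation for the initial empirical measures and the scaled arrival processes, and condition on both. Proposition \ref{prop_finite} and stationarity show that the law of $\xi$ is invariant under the time-one map of \eqref{hydro}. By global stability, the iterates of this map send every initial condition to $\pi$. Hence $\xi=\pi$ almost surely, which proves that $\mu^{(N)}(0)\to\pi$ in probability. By exchangeability, this is equivalent to weak convergence of the law of $k$ queues to $\pi^{\otimes k}$ for every $k$ \cite[Proposition I.2.2]{Szn}.

For Poisson arrivals, a queue of length $\ell$ has arrival intensity $\alpha_\ell[\mu^{(N)}(t-)]$, and distinct queues have no common arrivals. On $[0,T]$, the first $k$ queues can therefore be coupled with $\alpha[\pi]$-queues that start from the same states and evolve independently. The coupling fails with probability at most
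\[
kT\,\E\sup_\ell\big|\alpha_\ell[\mu^{(N)}(0)]-\alpha_\ell[\pi]\big|,
\]
which tends to zero as $N\to\infty$. By Lemmas \ref{lem_tight} and \ref{lem_forget}(b), the joint law of the comparison queues at time $T$ converges to $\pi^{\otimes k}$ in total variation as $T\to\infty$, uniformly in $N$. Stationarity completes the proof.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem_coupling}}\label{apx_coupling}

By the elementary renewal theorem, there is $x_0$ such that $U([0,x])\le3x/2$ for $x>x_0$. Since $G$ has a density, $\tv{G^{*n}-\delta_x*G^{*n}}$ decreases to zero as $n\to\infty$, for every $x$ \cite[Chapter III]{Lin}. It is continuous in $x$. By Dini's theorem, we can fix $n$ such that it is at most one for all $x\in[0,x_0]$.

Start two random walks at $0$ and $h$, and move them in rounds. Let $x$ be their current distance.
\begin{itemize}
\item If $x>x_0$, the lower walk takes steps until it passes the upper one. The mean number of steps is at most $3x/2$. By Wald's identity, the new distance has mean at most $x/2$.
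\item If $0<x\le x_0$, each walk takes $n$ steps, with the endpoints maximally coupled. They meet with probability at least $1/2$, and the new distance has mean at most $x+2n$.
\item If $x=0$, the walks use common new steps from then on.
\end{itemize}
Let $V(x)=3x+16n$ for $x>0$, and $V(0)=0$. In each of the first two cases, the mean number of steps in the round, plus the mean of $V$ at the new distance, is at most $V(x)$. Hence the numbers of steps $J$ and $J'$ taken before the walks meet satisfy $\E[J+J']\le3h+16n$.

Given the earlier rounds, each walk takes an i.i.d.\ sequence of steps with law $G$, stopped at a stopping time of that sequence. Thus each full sequence of steps is i.i.d. Wald's identity, applied round by round, gives $\E\sigma=\E J'$ and $\E\sigma+h=\E J$. \qed

\section{Proof of Corollary \ref{cor_ex}}\label{apx_ex}

Condition \eqref{cond} holds for all $\lambda$ and $d$ if $\ru^\uparrow$ has mass at most $1/2$. If $G$ has a decreasing hazard rate, then its renewal function is concave \cite{Bro}, so $\ru^\uparrow=0$. This proves (a), and also (b) for shape parameters $k\le1$.

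For the gamma distribution with shape $k>1$ and mean one, $\ru(0+)=0$ and the Laplace transform of $\ru$ is $((1+z/k)^k-1)^{-1}$. Hence
\begin{equation}\label{gamma}
\int_0^\infty(1-e^{-zx})\,d\ru(x)=1-\frac z{(1+z/k)^k-1}.
\end{equation}
For $k=2$, we have $\ru(x)=1-e^{-4x}$. For $1<k<2$, the transform has a single pole, at $0$, and inversion along the cut $(-\infty,-k]$ gives
\[
\ru(x)=1+\frac{k\sin\pi k}{\pi}\int_0^\infty\frac{y^ke^{-k(1+y)x}}{y^{2k}-2y^k\cos\pi k+1}\,dy .
\]
In both cases $\ru$ is increasing. Since $(1+z/k)^k\le(1+z/2)^2$, the right side of \eqref{gamma} is at most $z/(4+z)$. This is less than $1/2$ for $z=\lambda d<4$, which proves (b).

For $k=3$, we have $\ru'(x)=6\sqrt3\,e^{-9x/2}\sin(3\sqrt3\,x/2)$. The negative part of this function has integral $(e^{\sqrt3\pi}-1)^{-1}<0.005$. At $z=2$, the right side of \eqref{gamma} equals $22/49$. The integral in \eqref{cond} increases with $\lambda d$, so for $\lambda d\le2$ it is at most $22/49+0.005<1/2$. This proves (c). \qed

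\end{document}
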